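\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator*{\colim}{colim}
\newcommand\HAlg{\operatorname{HAlg}}
\newcommand\Pre{\operatorname{Pre}}
\newcommand\Gl{\operatorname{Gl}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\Ex{\operatorname{Ex}}
\newcommand\sd{\operatorname{sd}}
\newcommand\id{\operatorname{id}}
\newcommand\op{\mathrm{op}}
\newcommand\inj{\mathrm{inj}}
\newcommand\BD{\boldsymbol{\Delta}}
\newcommand\Set{\mathbf{Set}}
\newcommand\SSet{\mathbf{SSet}}
\newcommand\Sp{\mathbf{S}}
\newcommand\two{\mathbf{2}}
\newcommand\cc{\mathcal{C}}
\newcommand\cd{\mathcal{D}}
\newcommand\ce{\mathcal{E}}
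\newcommand\cf{\mathcal{F}}
\newcommand\cg{\mathcal{G}}
\newcommand\ch{\mathcal{H}}
\newcommand\cj{\mathcal{J}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cp{\mathcal{P}}
\newcommand\cs{\mathcal{S}}
\newcommand\ct{\mathcal{T}}
\newcommand\cu{\mathcal{U}}


\begin{document}
\title{On shapes detecting homotopy varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homotopy varieties are known to be the cocomplete $\infty$-categories generated by objects whose
hom-functors preserve sifted colimits. We find all classes of shapes which can replace the sifted ones
in this characterization. We also determine what is characterized by geometric realizations alone, and
we show that, for countably many sorts, the single shape $\BD^{\op}\times\omega$ suffices if and only if
there is no measurable cardinal.
\end{abstract}

\maketitle

\section{Introduction}

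F. W. Lawvere \cite{L} showed that a variety of algebras can be recognized from its abstract category.
In the form given in \cite{AR1}, the decisive condition is that the hom-functors of the generators
preserve sifted colimits. J. Rosick\'y \cite{Ro} proved the homotopical version. A \textit{homotopy
variety} is, up to equivalence, the category $\HAlg(\ct)$ of homotopy algebras of an algebraic theory
$\ct$. His main theorem says that these are the cocomplete categories with a set of objects whose
hom-functors preserve homotopy sifted colimits and from which all objects arise as such colimits.

J. Lurie \cite[5.5.8]{Lu} proved this for $\infty$-categories and showed that it is enough to test
filtered colimits and geometric realizations. C. Rezk \cite{Re} gave a recognition principle for the free
completion under an arbitrary class of colimits. W. Balderrama and P. Pstr\k{a}gowski \cite{BP}
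characterized the algebras of infinitary Malcev theories by a strengthening of projectivity, and they have
a variant for general infinitary theories which uses a weakening of it.

We ask exactly which colimits the theorem needs. Given a class $\Phi$ of small categories, called
\textit{shapes}, a $\Phi$-\textit{variety} is a cocomplete category with a set of objects whose
hom-functors preserve $\Phi$-colimits and jointly reflect equivalences. Our main result (Theorem
\ref{main}) is that $\Phi$-varieties coincide with homotopy varieties if and only if
\begin{enumerate}
\item all members of $\Phi$ are sifted,
\item the homotopy category of some member is not filtered, and
\item for each infinite regular cardinal $\kappa$, some member has a functor to the chain $\kappa$ with
unbounded image.
\end{enumerate}
The theorems of Rosick\'y and of Lurie are two instances. The result rests on a classification which
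assumes nothing about the shapes (Theorem \ref{functors}): for functors between cocomplete categories,
preservation of $\Phi$-colimits implies preservation of sifted colimits if and only if (3) holds and some
member of $\Phi$ contains a span which cannot be completed to a commutative square. This extends
\cite[5.5.8.17]{Lu}, whose analogue for ordinary categories is in \cite{ARV}.

We then examine condition (3). Without it, geometric realizations turn out to be the weakest test allowed
by (1) and (2). We prove that $\{\BD^{\op}\}$-varieties are the categories of algebras of those infinitary
theories whose operations treat one simplicial set, the infinite ray, as contractible (Theorem
\ref{infinitary}). This covers the finitary and the Malcev case, and also categories of neither kind.
Finally, if the number of generators is bounded, then fewer chains may be needed. We determine which
ones (Theorem \ref{sorts}); the answer depends on measurable cardinals.

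Several tools are borrowed. The use of the subobject classifier as an interval comes from Grothendieck's
theory of test categories (see \cite{G}, \cite{M}). Iterated joins go back to Milnor and are used as in
\cite{Ri}. The bisimplicial treatment of $\Ex^\infty$ adapts a standard argument (cf. \cite[III.4]{GJ}).
Filters of supports, and the connection between set functors and measurable cardinals, are due to
V. Trnkov\'a \cite{T} and A. Blass \cite{Bl}.

\section{Algebras and generators}

We use the language of \cite{Lu} in place of the fibrant simplicial categories of \cite{Ro}. Thus
\textit{category} means $\infty$-category, and colimits are homotopy colimits of homotopy coherent
diagrams. Ordinary categories are identified with their nerves. Cocomplete categories are assumed to be
locally small. We write $\Sp$ for the category of spaces, $y:\cc\to\Pre(\cc)=\Sp^{\cc^{\op}}$ for the
Yoneda embedding, and $|X|$ for the colimit, or \textit{realization}, of a simplicial object $X$. Regular
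cardinals are infinite and are regarded as chains. We say ``preserves $\kappa$-chains'' for ``preserves
colimits of $\kappa$-chains''.

A shape $\cd$ is \textit{sifted} if $\colim:\Sp^\cd\to\Sp$ preserves finite products. For ordinary
categories this is what \cite{Ro} calls homotopy sifted. It suffices that $\cd$ be non-empty and that binary
products be preserved, because a non-empty space whose diagonal is an equivalence is contractible. For a
small category $\ct$ with finite products, $\HAlg(\ct)$ is the category of finite product preserving
functors $\ct\to\Sp$.

\begin{rem}\label{facts}
We will use the following standard facts.

(a) Let $\cc$ be small with finite coproducts. Then $\HAlg(\cc^{\op})$ is reflective in $\Pre(\cc)$ and
closed under sifted colimits, and $y:\cc\to\HAlg(\cc^{\op})$ preserves finite coproducts. Every algebra is
the realization of a simplicial object whose terms are coproducts, in $\HAlg(\cc^{\op})$, of
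representables. The left Kan extension to $\HAlg(\cc^{\op})$ of a functor $f$ from $\cc$ to a cocomplete
category preserves sifted colimits, and it preserves all colimits if $f$ preserves finite coproducts. See
\cite[5.5.8.10--5.5.8.15]{Lu}.

(b) A functor between cocomplete categories which preserves $\kappa$-chains for all regular
$\kappa\leq\lambda$ preserves colimits over directed posets of cardinality $\leq\lambda$. This follows by
induction, since an infinite directed poset is the union of a chain of smaller directed subposets
\cite[1.6]{AR}. The same holds for the closedness of full subcategories. Filtered colimits reduce to
directed ones \cite[5.3.1]{Lu}. A functor between cocomplete categories which preserves filtered colimits
and realizations preserves sifted colimits \cite[5.5.8.17]{Lu}.

(c) Realizations can be computed over $\BD_{\inj}^{\op}$, where $\BD_{\inj}\subseteq\BD$ consists of the
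injective maps \cite[6.5.3.7]{Lu}. A category with coproducts and realizations has all small colimits
(see \cite[1.3.3.10]{Lu2}).

(d) Let $\ck$ have realizations and let $U:\ck\to\cl$ be a conservative functor which preserves them and
has a left adjoint $F$. Then every object of $\ck$ is the realization of a simplicial object with terms in
the image of $F$ \cite[4.7.3]{Lu2}.

(e) A functor $\Gamma$ from an ordinary category with coproducts to a cocomplete category sends
simplicially homotopic maps of simplicial objects to maps with homotopic realizations. Indeed, there is a
natural map $\Delta^1\otimes\Gamma Z\to\Gamma(\Delta^1\otimes Z)$, and
$|\Delta^1\otimes\Gamma Z|\to|\Gamma Z|$ is an equivalence.
\end{rem}

\begin{defi}
Let $\Phi$ be a class of shapes. An object $P$ of a cocomplete category $\ck$ is
$\Phi$-\textit{presentable} if $\hom(P,-):\ck\to\Sp$ preserves colimits of all shapes in $\Phi$. It is
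\textit{projective} if it is $\{\BD^{\op}\}$-presentable. A \textit{generator} is a small family
$(P_i)_{i\in I}$ such that
$$
U=(\hom(P_i,-))_{i\in I}:\ck\to\Sp^I
$$
is conservative. A $\Phi$-\textit{variety} is a cocomplete category having a generator of
$\Phi$-presentable objects.
\end{defi}

The left adjoint of $U$ will be denoted by $F$. An $I$-sorted set $A\in\Set^I$ will be identified with
the disjoint union of its sorts; in particular, it is finite if this union is finite.

\begin{propo}\label{recognition}
Let $\ck$ be cocomplete with a generator $(P_i)_{i\in I}$ of projective objects. Assume that, for each
$I$-sorted set $A$, the object $UF(A)$ is the colimit of the $UF(B)$ over finite subsets $B\subseteq A$.
Then $\ck$ is a homotopy variety.
\end{propo}
\begin{proof}
Let $\cc\subseteq\ck$ be the full subcategory of all $F(B)$ with $B$ finite. By \ref{facts}(a), the
inclusion extends to a colimit preserving functor $L:\HAlg(\cc^{\op})\to\ck$. Its right adjoint is the
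restricted Yoneda functor $N$. Evaluation at the objects $P_i$ is a conservative functor $U'$ on
$\HAlg(\cc^{\op})$ which preserves sifted colimits, and $U'N=U$. Hence $N$ is conservative and preserves
realizations.

The unit $X\to NLX$ is an equivalence for representable $X$. A coproduct of representables has the form
$\colim_{B\subseteq A}yF(B)$, so the unit is an equivalence on it by assumption. By \ref{facts}(a), the unit
is always an equivalence. Thus $L$ is fully faithful with a conservative right adjoint, hence an
equivalence.
\end{proof}

In particular, we recover the known theorem: homotopy varieties are the $\Phi$-varieties for the class
$\Phi$ of all sifted shapes.

All our counterexamples will come from one construction. For a small category $\cc$ and a functor
$G:\Pre(\cc)\to\Sp$, let $\Gl(G)$ be the comma category of pairs $(X,Z)$ consisting of a presheaf $X$ and
a space $Z$ equipped with a map $GX\to Z$.

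\begin{propo}\label{gluing}
Assume that $G(\emptyset)=\emptyset$. Then $\Gl(G)$ is a $\Phi$-variety iff $G$ preserves
$\Phi$-colimits. In this case, it has a generator of $\Phi$-presentable objects with one member for each
object of $\cc$ and one further member. In particular, $\Gl(G)$ is a homotopy variety iff $G$ preserves
sifted colimits.
\end{propo}
\begin{proof}
We have
$$
\hom((X,Z),(X',Z'))\simeq\hom(X,X')\times_{\hom(GX,Z')}\hom(Z,Z').
$$
It follows that $\Gl(G)$ is cocomplete: the colimit of $(X_j,Z_j)$ is $(X,Z)$ where $X=\colim X_j$ and $Z$
is the pushout of $GX\leftarrow\colim GX_j\to\colim Z_j$. The objects $(yc,Gyc)$ corepresent the functors
$X(c)$, and $Q=(\emptyset,\ast)$ corepresents $Z$. They form a generator, and they are $\Phi$-presentable if
$G$ preserves $\Phi$-colimits.

Conversely, every generator has a member $(X,Z)$ whose hom-functor does not invert
$(\emptyset,\emptyset)\to Q$. This forces $X=\emptyset$ and $Z\neq\emptyset$, so $Q$ is a retract of this
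member. Thus $Q$ is $\Phi$-presentable if $\Gl(G)$ is a $\Phi$-variety. Finally, $G$ is the composite of
the colimit preserving functor $X\mapsto(X,GX)$ with $\hom(Q,-)$.
\end{proof}

\section{Shapes}

\begin{defi}
A shape $\cd$ has \textit{amalgamation} if every span $b\leftarrow a\to c$ in $\Ho(\cd)$ can be completed
to a commutative square. It \textit{reaches} a regular cardinal $\kappa$ if there is a functor
$\cd\to\kappa$ with unbounded image.

A class $\Phi$ is \textit{sufficient} if some member lacks amalgamation and every regular cardinal is
reached by some member.
\end{defi}

Let $\two\subseteq\Sp$ be the full subcategory on $\emptyset$ and $\ast$. It is the two-element chain, so
it is cocomplete.

\begin{rem}\label{shapes}
(a) If $\cd$ has amalgamation, then two elements of a diagram $\Ho(\cd)\to\Set$ are identified in its
colimit iff they have a common image in the diagram. Indeed, amalgamation makes the latter relation
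transitive.

(b) A sifted shape $\cd$ has amalgamation iff $H=\Ho(\cd)$ is filtered. One implication is clear. For the
other one, note that the colimit of $H(a,-)\times H(b,-)$ is a point, so any two objects admit a cospan.
Given $f,g:a\to b$, the elements $(\id_a,\id_a)$ and $(f,g)$ of $H(a,-)^2$ have a common image by (a).
Hence $hf=hg$ for some $h$.

(c) The inclusion $\two\to\Sp$ preserves sifted colimits, because $\two$ consists of the spaces whose
diagonal is an equivalence.

(d) If $\cd$ is sifted, then every functor $\varphi:\cd\to\kappa$ with unbounded image is cofinal. Indeed,
the homotopy type of $\alpha\downarrow\varphi$ is $\colim_d\hom(\alpha,\varphi d)$, which is contractible by
(c).
\end{rem}

\begin{propo}\label{resolution}
Let $\cd$ be a sifted shape without amalgamation and $X$ a simplicial object of a cocomplete category
$\ck$. Then $|X|$ is the colimit of a diagram $\cd\to\ck$ each of whose values is a coproduct of objects
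of the form $X_n$.
\end{propo}
\begin{proof}
Put $H=\Ho(\cd)$. For $Y:H\to\Set$, let $\|Y\|$ be the colimit in $\Sp$ of the corresponding diagram on
$\cd$. The functor $\|-\|$ preserves finite products.

Let $\Omega(d)$ be the lattice of subfunctors of $H(d,-)$, with $u:d\to d'$ acting by
$u_*S=\{v\mid vu\in S\}$. This is a diagram of bounded lattices in which $0\neq1$. Choose $f:a\to b$ and
$g:a\to c$ which cannot be completed to a square, and let $S\in\Omega(a)$ be generated by $f$. Then
$f_*S=1$ and $g_*S=0$. Therefore the points $0$ and $1$ of $\|\Omega\|$ are joined by a path.

Let $O[m]$ be the chain of upper subsets of $[m]$, and let $W^m(d)$ be the set of maps of bounded lattices
$O[m]\to\Omega(d)$. Its elements are sequences $p_1\geq\dots\geq p_m$ in $\Omega(d)$. The map
$$
\Omega\times W^m\to W^m,\qquad(p,(p_k))\mapsto(p\wedge p_k),
$$
is the identity for $p=1$ and is constant for $p=0$. Hence $\|W^m\|$ is contractible. In other words, the
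diagram $W:\cd\to\Sp^{\BD_{\inj}}$ has the terminal object $1$ as its colimit.

Taking preimages identifies injections $[k]\to[m]$ in $\BD$ with monotone surjections $O[m]\to O[k]$. Each
element of $W^m(d)$ factors uniquely as such a surjection followed by an injective element of $W^k(d)$.
Therefore $W(d)$ is a coproduct of functors $\BD_{\inj}([k],-)$, indexed by the injective elements.

Let $\bar X:\Sp^{\BD_{\inj}}\to\ck$ be the colimit preserving extension of the restriction of $X$ to
$\BD_{\inj}^{\op}$. It sends $\BD_{\inj}([k],-)$ to $X_k$ and, by \ref{facts}(c), it sends $1$ to $|X|$.
Thus $\bar XW$ is the required diagram.
\end{proof}

A class $\cs$ of objects of $\Pre(\cj)$ is a \textit{sieve} if it contains every object which admits a
morphism to a member of $\cs$. A presheaf is \textit{inhabited} if all its values are non-empty.

\begin{lemma}\label{sieve}
Let $\cs$ be a sieve in $\Pre(\cj)$ which contains an inhabited presheaf $E$ and is closed under
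$\cd$-colimits for a shape $\cd$ without amalgamation. Assume that $\cd$ is sifted, or that $\cs$ is
closed under colimits of some shape reaching $\omega$. Then $1\in\cs$.
\end{lemma}
\begin{proof}
Let $\cd$ be sifted. The \v{C}ech nerve $[n]\mapsto E^{n+1}$ has realization $1$, and each coproduct of its
terms admits a morphism to $E$. Hence $1\in\cs$ by \ref{resolution}. The second case takes three steps.

I. Let $Y\leftarrow X\to Z$ be a span such that $Y$ and $Z$ admit morphisms to the same $M\in\cs$, with no
compatibility required. We claim that its pushout belongs to $\cs$. Choose a span $b\leftarrow a\to c$ in
$\cd$ which cannot be completed to a square, and let $B\to A\leftarrow C$ be the corresponding
corepresentable functors $\cd\to\Sp$. Let $V(d)$ be the colimit of
$$
Y\times B(d)\leftarrow X\times B(d)\to X\times A(d)\leftarrow X\times C(d)\to Z\times C(d).
$$
Corepresentable functors have contractible colimits, so $\colim_dV(d)$ is the pushout in question.

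For each $d$, the images of $B(d)$ and $C(d)$ in $\pi_0A(d)$ are disjoint. Thus $A(d)=A_1\amalg A_2$, where
$B(d)$ maps to $A_1$ and $C(d)$ maps to $A_2$. This splits $V(d)$ into a summand projecting to $Y$ and a
summand projecting to $Z$. Hence $V(d)$ admits a morphism to $M$. So all $V(d)$ lie in $\cs$, and the claim
follows.

II. The sieve $\cs$ is closed under colimits of $\omega$-chains. Let $E_0\to E_1\to\cdots$ be a chain in
$\cs$. Choose $\varphi:\cd'\to\omega$ with unbounded image such that $\cs$ is closed under $\cd'$-colimits.
Then $M=\colim_dE_{\varphi d}$ lies in $\cs$, and $\coprod E_n$ admits a morphism to $M$. The colimit of
the chain is the coequalizer of two endomorphisms of $\coprod E_n$. Hence it is the pushout of a span
whose two ends are $\coprod E_n$, and step I applies.

III. Put $E_0=E$ and let $E_{n+1}$ be the join of $E_n$ with itself, i.e., the pushout of
$E_n\leftarrow E_n\times E_n\to E_n$. By I and II, $\colim E_n\in\cs$. The inclusion of a non-empty space
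into its join with itself is null-homotopic. Therefore $\colim E_n\simeq1$.
\end{proof}

\begin{propo}\label{preserve}
Let $G:\ck\to\cl$ be a functor between cocomplete categories which preserves $\cd$-colimits for a shape
$\cd$ without amalgamation. Assume that $\cd$ is sifted, or that $G$ preserves colimits of some shape
reaching $\omega$. Then $G$ preserves realizations. If $G$ also preserves colimits of a shape reaching
$\kappa$, then it preserves $\kappa$-chains.
\end{propo}
\begin{proof}
Let $\cj$ be $\BD^{\op}$ or $\kappa$. A diagram $\cj\to\ck$ extends to a colimit preserving functor on
$\Pre(\cj)$. Composing $G$ with this functor, we may assume that $\ck=\Pre(\cj)$ and that the colimit to be
preserved is $\colim_jh_j=1$, where $h_j=y(j)$. Let $\cs$ consist of all $V$ such that, for every morphism
$V'\to V$, the map
$$
\colim_jG(h_j\times V')\to G(V')
$$
is an equivalence. This is a sieve. If $G$ preserves colimits of some shape, then so do both sides as
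functors of $V'$. Since colimits in $\Pre(\cj)$ are stable under pullback, $\cs$ is then closed under
colimits of that shape. We need $1\in\cs$, so by \ref{sieve} it suffices to find an inhabited member of
$\cs$.

Let $\cj=\BD^{\op}$. Then $h_n=\BD([n],-)$ and $h_0$ is inhabited. Consider $[n]\mapsto h_n\times h_0$ as a
simplicial object in the ordinary category of cosimplicial sets over $h_0$. Its fibre over
$w\in h_0([m])=[m]$ is the nerve of $[m]$. The inequalities
$$
k\leq\max(k,w)\geq w
$$
give a contraction of this nerve to $w$, natural in $([m],w)$. Thus $h_\bullet\times h_0\to h_0$ is a
simplicial homotopy equivalence over $h_0$. Given $V'\to h_0$, we apply \ref{facts}(e) to the functor
$Z\mapsto G(Z\times_{h_0}V')$. This shows that $h_0\in\cs$.

Let $\cj=\kappa$. If $V'$ maps to $h_\alpha$, then $h_\beta\times V'\simeq V'$ for all $\beta\geq\alpha$.
Hence each $h_\alpha$ lies in $\cs$. If $\varphi:\cd'\to\kappa$ has unbounded image and $G$ preserves
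$\cd'$-colimits, then $\colim_dh_{\varphi d}$ is an inhabited member of $\cs$.
\end{proof}

\begin{exam}\label{tests}
(a) For a cospan of spaces $A\to C\leftarrow B$, let $G_0\in\two$ be $\ast$ iff the images of $\pi_0A$ and
$\pi_0B$ in $\pi_0C$ meet. Since $\pi_0:\Sp\to\Set$ preserves colimits, \ref{shapes}(a) shows that $G_0$, as
a functor to $\two$, preserves colimits of all shapes with amalgamation. It does not preserve
realizations: its value on $\{0\}\to\Delta^1\leftarrow\{1\}$ is $\emptyset$ in each simplicial degree but is
$\ast$ after realization.

(b) For a regular cardinal $\kappa$ and a family of spaces $X=(X_\alpha)_{\alpha<\kappa}$, let
$G_\kappa(X)\in\two$ be $\ast$ iff the set $\{\alpha\mid X_\alpha\neq\emptyset\}$ is unbounded. This functor
does not preserve $\kappa$-chains, since the terminal family is the union of its initial segments. But, as
a functor to $\two$, it preserves $\cd$-colimits whenever $\cd$ does not reach $\kappa$. Indeed, if
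$G_\kappa(X(d))=\emptyset$ for all $d$, then $d\mapsto\sup\{\alpha\mid X(d)_\alpha\neq\emptyset\}$ is a
functor $\cd\to\kappa$. It is bounded, so $G_\kappa(\colim X)=\emptyset$.
\end{exam}

\begin{theo}\label{functors}
A class $\Phi$ of shapes is sufficient iff every functor between cocomplete categories which preserves
$\Phi$-colimits preserves sifted colimits.
\end{theo}
\begin{proof}
If $\Phi$ is sufficient, use \ref{preserve} and \ref{facts}(b). If it is not, one of the functors in
\ref{tests} is a counterexample.
\end{proof}

\section{Homotopy varieties}

\begin{theo}\label{main}
The following conditions are equivalent for a class $\Phi$ of shapes.
\begin{enumerate}
\item[(i)] A category is a homotopy variety iff it is a $\Phi$-variety.
\item[(ii)] A functor between cocomplete categories preserves $\Phi$-colimits iff it preserves sifted
colimits.
\item[(iii)] For every small category $\cc$ with finite coproducts, $\HAlg(\cc^{\op})$ is the closure of the
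representables in $\Pre(\cc)$ under $\Phi$-colimits.
\item[(iv)] All members of $\Phi$ are sifted, $\Ho(\cd)$ is not filtered for some $\cd\in\Phi$, and every
regular cardinal is reached by some member of $\Phi$.
\end{enumerate}
\end{theo}
\begin{proof}
By \ref{shapes}(b), condition (iv) says that $\Phi$ is a sufficient class of sifted shapes. Hence (iv)
implies (ii) by \ref{functors}. Condition (ii) implies (i) by \ref{recognition} and \ref{facts}(a).

I. We prove that (i) implies (iv). Pointed spaces form a non-trivial homotopy variety in which no
hom-functor preserves the initial object. Hence the members of $\Phi$ are non-empty. The functor
$G(X,Y)=X\times Y$ on $\Sp^2$ preserves sifted colimits. By \ref{gluing}, $\Gl(G)$ is a homotopy variety,
hence a $\Phi$-variety, and so $G$ preserves $\Phi$-colimits. Thus all members of $\Phi$ are sifted.

Suppose that $\Phi$ is not sufficient. Then one of the functors in \ref{tests} preserves $\Phi$-colimits
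but not all sifted colimits. By \ref{shapes}(c), the same holds for its composite $G$ with $\two\to\Sp$.
The domain of $G$ is a presheaf category and $G(\emptyset)=\emptyset$. By \ref{gluing}, $\Gl(G)$ is a
$\Phi$-variety which is not a homotopy variety, contrary to (i).

II. We prove that (iv) implies (iii). The closure $\ce$ is contained in $\HAlg(\cc^{\op})$ because the
shapes are sifted. By \ref{shapes}(d) and \ref{facts}(b), $\ce$ is closed under directed colimits. Hence it
contains all coproducts of representables formed in $\HAlg(\cc^{\op})$. By \ref{facts}(a) and
\ref{resolution}, it contains every algebra.

III. We prove that (iii) implies (ii). For the category $\cc$ of pairs of finite sets we have
$\HAlg(\cc^{\op})\simeq\Sp^2$, and the evaluation functors are $(X,Y)\mapsto X^m\times Y^n$. By (iii), they
preserve $\Phi$-colimits. So the members of $\Phi$ are sifted.

Now let $G:\ck\to\cl$ preserve $\Phi$-colimits and let $X$ be a sifted diagram in $\ck$. Choose a small
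full subcategory $\cc\subseteq\ck$ which contains $X$ and is closed under finite coproducts. Let
$L:\HAlg(\cc^{\op})\to\ck$ be the colimit preserving extension of the inclusion, and let $G'$ be the left
Kan extension of $GLy$ along $y$. Both $G'$ and $GL$ preserve $\Phi$-colimits, and $G'\to GL$ is an
equivalence on representables. By (iii), it is an equivalence. Thus $GL$ preserves sifted colimits, and so
$G$ preserves the colimit of $X=LyX$.
\end{proof}

\begin{rem}
(a) If $\Phi$ satisfies \ref{main}, cocompleteness in (i) can be weakened to local smallness together with
the existence of finite coproducts and $\Phi$-colimits. Indeed, in a larger universe, the dual Yoneda
embedding places such a category $\ck$ in a cocomplete one and preserves all existing colimits. As in part
II above, $\ck$ is closed under small directed colimits, hence under small coproducts, and hence under
realizations by \ref{resolution}. Now \ref{facts}(c) applies.

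(b) No set of shapes satisfies \ref{main}, because a shape with fewer than $\kappa$ objects does not reach
$\kappa$. Moreover, no single regular cardinal can be omitted from the class consisting of $\BD^{\op}$ and
all regular cardinals. Indeed, $\BD^{\op}$ reaches no regular cardinal and a regular cardinal reaches only
itself.

(c) By \ref{functors}, every $\Phi$-variety is a homotopy variety as soon as $\Phi$ is sufficient, whether
or not its members are sifted. For example, the reflexive pair is not sifted in our sense (see \cite{Ro}),
but it lacks amalgamation, so it forms a sufficient class together with the chains. We do not claim that
sufficiency is necessary for this one implication when non-sifted shapes are allowed.
\end{rem}

\begin{exam}
Let $\cd$ be the opposite of the monoid of all maps $\mathbb N\to\mathbb N$. Since
$\mathbb N\times\mathbb N\cong\mathbb N$, it has binary coproducts, so it is sifted. It is not filtered,
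because no map equalizes two distinct constant maps. Thus realizations can be replaced in Lurie's
characterization by homotopy orbits of this one monoid. By \ref{resolution}, every homotopy algebra of
every algebraic theory is the homotopy orbit object of an action of $\cd$ on a free algebra.
\end{exam}

\section{Infinitary homotopy varieties}

If $\Phi$ has a sifted member whose homotopy category is not filtered, then every $\Phi$-variety is a
$\{\BD^{\op}\}$-variety by \ref{preserve}. We now describe all $\{\BD^{\op}\}$-varieties.

Let $R$ be the \textit{ray}, i.e., the nerve of the poset $0<1>2<3>\cdots$. For a functor $T:\Set^I\to\cl$
to a cocomplete category and $X\in\SSet^I$, let $T[X]$ be the realization of $[n]\mapsto T(X_n)$.

\begin{defi}
The functor $T$ is \textit{ray invariant} if $T[A\times R]\to T(A)$ is an equivalence for each $I$-sorted
set $A$.

An \textit{infinitary theory} with a set $I$ of sorts is a category $\ct=\cp^{\op}$, where $\cp$ is locally
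small and is equipped with an essentially surjective functor $j:\Set^I\to\cp$ preserving small coproducts.
For such a theory, $\HAlg(\ct)$ consists of the functors $\ct\to\Sp$ preserving small products. Let $e_i$
be the singleton of sort $i$. The theory is \textit{ray invariant} if its functor of operations
$$
T:\Set^I\to\Sp^I,\qquad T(A)_i=\hom(je_i,jA),
$$
is ray invariant.
\end{defi}

\begin{rem}\label{omega}
A functor $T$ preserving $\omega$-chains is ray invariant. Indeed, $R$ is the union of its finite initial
segments, which are simplicially contractible, and \ref{facts}(e) applies to each of them. On the other
hand, $A\mapsto A^{\mathbb N}$ is not ray invariant because $R^{\mathbb N}$ is disconnected.
\end{rem}

\begin{propo}\label{ray}
A ray invariant functor $T:\Set^I\to\cl$ extends to a functor $\hat T:\Sp^I\to\cl$ preserving
realizations. If $T$ preserves $\kappa$-chains, so does $\hat T$.
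\end{propo}
\begin{proof}
Call a morphism of $\SSet^I$ a $T$-\textit{equivalence} if $T[-]$ inverts it. Two simplicial maps are
homotopic if a finite zigzag of simplicial homotopies joins them. Homotopy equivalences and weak
equivalences in $\SSet^I$ are defined sortwise. We first show that all weak equivalences are
$T$-equivalences.

I. Since $\BD^{\op}$ is sifted, a bisimplicial map which is a $T$-equivalence in each row, or in each
column, induces a $T$-equivalence of diagonals. Hence $X\times R\to X$ is a $T$-equivalence for every $X$,
and all its sections become homotopic under $T[-]$.

Let $f_k,g_k:X_k\to Y_k$ be a family of homotopic pairs, each concentrated in one sort. There are maps
$X_k\times R\to Y_k$ which restrict to $f_k$ at the vertex $0$ and to $g_k$ at some vertex $n_k$. Thus
$\coprod f_k$ and $\coprod g_k$ are composites of one map $(\coprod X_k)\times R\to\coprod Y_k$ with two
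sections of the projection, so they become homotopic under $T[-]$. Consequently, every coproduct of
homotopy equivalences is a $T$-equivalence.

II. Let $X^0\subseteq X^1\subseteq\cdots$ have union $X^\infty$, and let all $X^0\to X^n$ be homotopy
equivalences. We claim that $X^0\to X^\infty$ is a $T$-equivalence. Put
$$
B_{p,q}=\coprod_{n_0\leq\dots\leq n_q}X^{n_0}_p.
$$
For fixed $p$, the map $B_{p,\bullet}\to X^\infty_p$ has fibres which are nerves of final segments of
$\omega$, so it is a coproduct of homotopy equivalences. The same holds for the object $B^0$ formed from the
constant sequence $X^0$. For fixed $q$, the map $B^0\to B$ is a coproduct of homotopy equivalences too. The
claim follows from I by passing to diagonals.

III. The iterated subdivisions $\sd^n\Delta^q$ are simplicially contractible (cf. \cite{BM}). Indeed,
passing from a finite poset to its poset of non-empty chains preserves homotopy. To see this, note that if
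$f\leq g$, we can move from $f$ to $g$ by changing one value at a time, always at a maximal point where
they differ. If they differ at one point only, then $f(\sigma)\cup g(\sigma)$ is a chain for each chain
$\sigma$, and $\sd f\leq f\cup g\geq\sd g$.

Now consider the square of bisimplicial objects
$$
\begin{array}{ccc}
X_q&\longrightarrow&(\Ex^\infty X)_q\\
\downarrow&&\downarrow\\
(X^{\Delta^p})_q&\longrightarrow&(\Ex^\infty(X^{\Delta^p}))_q.
\end{array}
$$
For fixed $p$, the left map is a homotopy equivalence. So is the right one, being a weak equivalence of Kan
complexes. For fixed $q$, the bottom map is the inclusion
$X^{\Delta^q}\to\bigcup_nX^{\sd^n\Delta^q}$, to which II applies. Hence $X\to\Ex^\infty X$ is a
$T$-equivalence. Since $\Ex^\infty$ turns weak equivalences into homotopy equivalences, every weak
equivalence is a $T$-equivalence.

IV. Therefore $T[-]$ induces a functor $\hat T$ on the localization $\Sp^I$ of $\SSet^I$, and $\hat T$
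extends $T$. Diagrams in $\Sp^I$ indexed by ordinary categories come from strict diagrams in $\SSet^I$
\cite[4.2.4.4]{Lu}. In particular, a realization cocone comes from an augmented simplicial object
$X^\bullet\to X^{-1}$ of $\SSet^I$ whose diagonal maps to $X^{-1}$ by a weak equivalence. The value of
$T[-]$ on this diagonal is $\colim_pT[X^p]$, so $\hat T$ preserves realizations. The last assertion holds
because strict colimits of chains of simplicial sets are homotopy colimits.
\end{proof}

\begin{theo}\label{infinitary}
A category is cocomplete and has a generator of projective objects iff it is equivalent to $\HAlg(\ct)$
for some ray invariant infinitary theory $\ct$.
\end{theo}
\begin{proof}
I. Let $\ct=\cp^{\op}$ be ray invariant. We form presheaf categories and localizations in a larger
universe. Let $\cg\subseteq\Pre(\Set^I)$ be the closure of the representables under realizations. It is the
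free completion of $\Set^I$ under realizations \cite[5.3.6.2]{Lu}. Let $e:\cg\to\Sp^I$ be evaluation at the
objects $e_i$.

For $Y\in\Sp^I$, put $r(Y)(A)=\hom(A,Y)$. If $Y$ is represented by a family of Kan complexes $Y_\bullet$,
then $r(Y)\simeq|yY_\bullet|$, because products of Kan complexes are homotopy products. Thus $r$ takes
values in $\cg$ and is a fully faithful right adjoint of $e$. In particular, $\Sp^I$ is the localization of
$\cg$ at the morphisms inverted by $e$.

Let $j_!\dashv j^*$ be the adjunction between $\Pre(\Set^I)$ and $\Pre(\cp)$ given by restriction along
$j$. Let $\ch\subseteq\Pre(\cp)$ consist of all $X$ with $j^*X\in\cg$. It is closed under realizations, and
$U=ej^*:\ch\to\Sp^I$ preserves them. Homotopy algebras are the presheaves $X$ with $j^*X$ in the image of
$r$. Hence they lie in $\ch$, and $U$ is conservative on them. Since representables are algebras, $j_!$
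maps $\cg$ to $\ch$.

The functors $Uj_!$ and $\hat Te$ on $\cg$ preserve realizations and agree on representables, so they are
equivalent. Therefore $j_!$ sends morphisms inverted by $e$ to morphisms inverted by $U$. Let
$q:\ch\to\ch'$ be the localization at the latter. The functors $j_!$ and $j^*$, with their unit and
counit, now descend to an adjunction between $\Sp^I$ and $\ch'$. For $X\in\ch$, define a presheaf on $\cp$
by
$$
\ell X=\hom_{\ch'}(qy(-),qX),
$$
and let $\eta_X:X\to\ell X$ be induced by $q$. Under the two adjunctions, the component of $\eta_X$ at $jA$
becomes the map
$$
\hom_\cg(yA,j^*X)\to\hom(A,UX)
$$
induced by $e$. Thus $j^*\eta_X$ is the unit $j^*X\to rej^*X$. Hence $\ell X$ is an algebra, $U\eta_X$ is
an equivalence, and $\eta_X$ is an equivalence when $X$ is an algebra. In particular, both $\eta_{\ell X}$
and $\ell\eta_X$ are equivalences. By \cite[5.2.7.4]{Lu}, $\ell$ is a reflection of $\ch$ onto
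$\HAlg(\ct)$.

It follows that $\HAlg(\ct)$ has realizations and that $U:\HAlg(\ct)\to\Sp^I$ preserves them. Moreover, $U$
has the left adjoint $F=\ell j_!r$, and $F(A)=yjA$ for $A\in\Set^I$. By \ref{facts}(d), every algebra is a
realization of algebras of the form $F(Y)$. Hence $\HAlg(\ct)$ is locally small. It has coproducts, which
are the realizations of degreewise coproducts of these resolutions. By \ref{facts}(c), it is cocomplete.
The objects $yje_i$ form a generator of projective objects.

II. Let $\ck$ be cocomplete with a generator $(P_i)_{i\in I}$ of projective objects. Let $\cp$ be the full
subcategory of all $F(A)$ with $A\in\Set^I$, and let $j$ be the restriction of $F$. The functor of
operations of $\ct=\cp^{\op}$ is the restriction of $UF$. It is ray invariant because $UF$ preserves
realizations and the realization of $A\times R$ is $A$.

Let $N:\ck\to\HAlg(\ct)$ be the restricted Yoneda functor. It commutes with the conservative functors to
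$\Sp^I$, so it preserves realizations by part I. Every object of $\Sp^I$ is a realization of $I$-sorted
sets. Hence, by \ref{facts}(d), both $\ck$ and $\HAlg(\ct)$ are the closure of $\cp$ under realizations.
The map $\hom(X,Y)\to\hom(NX,NY)$ is an equivalence for $X\in\cp$ by the Yoneda lemma, and therefore for all
$X$. The image of $N$ then contains $\cp$ and is closed under realizations. Thus $N$ is an equivalence.
\end{proof}

\begin{exam}
Let $T(A)=A\times\mathbb Z[A]^{\mathbb N}$, where $\mathbb Z[A]$ is the underlying set of the free abelian
group on $A$. This functor $\Set\to\Sp$ is ray invariant, because $\mathbb Z[A\times R]\to\mathbb Z[A]$ is a
weak equivalence of Kan complexes. It does not preserve the union of the finite subsets of $\mathbb N$. By
\ref{ray} and \ref{gluing}, $\Gl(\hat T)$ is covered by \ref{infinitary} but is not a homotopy variety.

Nor is it the category of algebras of a Malcev theory. By \cite{BP}, it would then have a generator of
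objects $P$ such that $\hom(P,X_\bullet)$ is a hypercovering of $\hom(P,|X|)$ for every simplicial object
$X$. The object $Q$ from the proof of \ref{gluing} would be a retract of such a $P$ and would inherit this
property. But the property fails for $Q$ and $X=(\emptyset,\Delta^1)$.
\end{exam}

\section{Homotopy varieties with few sorts}

The counterexample $\Gl(G_\kappa)$ uses $\kappa$ generators. We now determine which chains are needed when
the number of generators is bounded. For a regular cardinal $\kappa$, an ultrafilter $\cu$ on a set $J$ is
$\kappa$-\textit{decomposable} if $J$ is the union of a $\kappa$-chain of subsets not belonging to $\cu$.

\begin{theo}\label{sorts}
Let $\lambda$ be an infinite cardinal, $\Lambda$ a class of regular cardinals and
$\Phi=\{\BD^{\op}\}\cup\Lambda$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every cocomplete category with a generator of at most $\lambda$ $\Phi$-presentable objects is a
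homotopy variety.
\item[(ii)] The class $\Lambda$ contains all regular cardinals $\leq\lambda$, and every non-principal
ultrafilter is $\kappa$-decomposable for some $\kappa\in\Lambda$.
\end{enumerate}
\end{theo}
\begin{proof}
I. Assume (ii). Let $(P_i)_{i\in I}$ be a generator as in (i), and let $T:\Set^I\to\Sp$ be a component of
$UF$. It preserves $\kappa$-chains for $\kappa\in\Lambda$. By \ref{recognition}, it suffices to show that
$$
c_A:\colim_{B\subseteq A\text{ finite}}T(B)\to T(A)
$$
is always an equivalence. The set $A$ is the directed union of its restrictions to finite sets of sorts,
and there are at most $\lambda$ of these. By \ref{facts}(b), we may therefore assume that $A$ has only
finitely many non-empty sorts. We may also restrict the colimit to those $B$ which meet every non-empty
sort. Their inclusions into $A$ split, so $c_A$ is injective on $\pi_0$ and on all homotopy groups.

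To prove surjectivity, fix such a finite $B$. For an $I$-sorted set $Y$ under $B$, let $\pi(Y)$ denote
either $\pi_0T(Y)$ or $\pi_n(T(Y),x)$, where $x$ is a fixed point of $T(B)$. Given $t\in\pi(A)$, let $\cf$
consist of all $Y$ with $B\subseteq Y\subseteq A$ such that $t$ comes from $\pi(Y)$. We must find a finite
member of $\cf$.

Let $Y,Y'\in\cf$. Choose $\rho:A\to A$ which is the identity on $Y$ and sends all other elements to $B$.
Then $\pi(\rho)(t)=t$ and $\rho(Y')\subseteq Y\cap Y'$, so $Y\cap Y'\in\cf$. Hence, if $\cf$ has no finite
member, it is contained in a non-principal ultrafilter $\cu$ on $A$. By (ii), $A$ is the union of a
$\kappa$-chain of sets $A_\alpha\notin\cu$ for some $\kappa\in\Lambda$. Since $T$ preserves
$\kappa$-chains, some $A_\alpha\cup B$ belongs to $\cf$. But $A_\alpha\cup B\notin\cu$, which is a
contradiction.

II. Assume (i). If a regular cardinal $\kappa\leq\lambda$ is missing from $\Lambda$, then no member of
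$\Phi$ reaches it. In this case $\Gl(G_\kappa)$ contradicts (i), by \ref{tests}(b), \ref{shapes}(c) and
\ref{gluing}. In particular, $\omega\in\Lambda$.

Suppose that a non-principal ultrafilter $\cu$ on $J$ is not $\kappa$-decomposable for any
$\kappa\in\Lambda$. Then, for these $\kappa$, every map $J\to\kappa$ is bounded on a member of $\cu$.
Consider the ultrapower functor $T(A)=A^J/\cu$ on sets. Given a $J$-indexed family of elements of the
colimit of a $\kappa$-chain, or of equalities holding in it, $\cu$-almost all of them appear at a single
stage. Thus $T$ preserves $\kappa$-chains for $\kappa\in\Lambda$.

By \ref{omega} and \ref{ray}, $T$ extends to a functor $\hat T:\Sp\to\Sp$ which preserves $\Phi$-colimits,
and $\hat T(\emptyset)=\emptyset$. It does not preserve directed colimits, because the class of $\id_J$ in
$T(J)$ does not come from a finite subset of $J$. By \ref{gluing}, $\Gl(\hat T)$ contradicts (i); its
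generator has two members.
\end{proof}

\begin{coro}
The following conditions are equivalent for an infinite cardinal $\lambda$.
\begin{enumerate}
\item[(i)] There is no measurable cardinal greater than $\lambda$.
\item[(ii)] Let $\Phi$ be any class of shapes such that some member lacks amalgamation and each regular
$\kappa\leq\lambda$ is reached by some member. Then every cocomplete category with a generator of at most
$\lambda$ $\Phi$-presentable objects is a homotopy variety.
\end{enumerate}
\end{coro}
\begin{proof}
By \ref{preserve}, condition (ii) is equivalent to its special case where $\Phi$ consists of $\BD^{\op}$ and
the regular cardinals $\leq\lambda$. An ultrafilter is $\kappa$-decomposable for none of these cardinals iff
it is $\lambda^+$-complete. A non-principal $\lambda^+$-complete ultrafilter exists iff there is a
measurable cardinal greater than $\lambda$. Now apply \ref{sorts}.
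\end{proof}

\begin{rem}
A functor preserves colimits of shape $\BD^{\op}\times\omega$ iff it preserves realizations and
$\omega$-chains, because both projections are cofinal and such colimits can be computed in two stages. Hence
the assertion that every cocomplete category with a countable generator of
$\{\BD^{\op}\times\omega\}$-presentable objects is a homotopy variety is equivalent to the non-existence of
measurable cardinals. For generators of cardinality $\aleph_1$, the assertion is false by \ref{sorts}.
\end{rem}

\begin{thebibliography}{ARV}

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \textit{Locally Presentable and Accessible Categories},
Cambridge University Press, 1994.

\bibitem[AR1]{AR1} J. Ad\'amek and J. Rosick\'y, \textit{On sifted colimits and generalized varieties},
Theory Appl. Categ. 8 (2001), 33--53.

\bibitem[ARV]{ARV} J. Ad\'amek, J. Rosick\'y and E. M. Vitale, \textit{What are sifted colimits?},
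Theory Appl. Categ. 23 (2010), 251--260.

\bibitem[BP]{BP} W. Balderrama and P. Pstr\k{a}gowski, \textit{Unstable synthetic deformations I: Malcev
theories}, arXiv:2601.08802.

\bibitem[BM]{BM} J. A. Barmak and E. G. Minian, \textit{Strong homotopy types, nerves and collapses},
Discrete Comput. Geom. 47 (2012), 301--328.

\bibitem[Bl]{Bl} A. Blass, \textit{Exact functors and measurable cardinals}, Pacific J. Math. 63 (1976),
335--346.

\bibitem[GJ]{GJ} P. G. Goerss and J. F. Jardine, \textit{Simplicial Homotopy Theory}, Birkh\"auser, 1999.

\bibitem[G]{G} A. Grothendieck, \textit{Pursuing Stacks}, arXiv:2111.01000.

\bibitem[L]{L} F. W. Lawvere, \textit{Functorial Semantics of Algebraic Theories}, Dissertation, Columbia
University, 1963.

\bibitem[Lu]{Lu} J. Lurie, \textit{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem[Lu2]{Lu2} J. Lurie, \textit{Higher Algebra}, version of September 2017.

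\bibitem[M]{M} G. Maltsiniotis, \textit{La th\'eorie de l'homotopie de Grothendieck}, Ast\'erisque 301
(2005).

\bibitem[Re]{Re} C. Rezk, \textit{Free colimit completion in $\infty$-categories}, arXiv:2210.08582.

\bibitem[Ri]{Ri} E. Rijke, \textit{The join construction}, arXiv:1701.07538.

\bibitem[Ro]{Ro} J. Rosick\'y, \textit{On homotopy varieties}, Adv. Math. 214 (2007), 525--550.

\bibitem[T]{T} V. Trnkov\'a, \textit{On descriptive classification of set-functors I, II}, Comment. Math.
Univ. Carolin. 12 (1971).

\end{thebibliography}

\end{document}
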